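\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[The Kipnis--Varadhan inequality in $L_p$]{On the Kipnis--Varadhan
inequality in $L_{p}$ for additive functionals of Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Kipnis--Varadhan inequality to all $p\in(1,\infty)$, with the
optimal power of the symmetrized generator and the optimal order $\sqrt p$ of
the constant for large $p$. No reversibility, spectral gap, curvature condition
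or Riesz transform bound is assumed.
\end{abstract}

\maketitle

\section{Introduction}

On a probability space $(\Omega,\mathcal F,\Pb)$, let $X_t$ be a stationary
Markov process with one-dimensional law $\mu$ and generator $L$, and let
$A=-(L+L^*)/2$. The additive functional
\[
I_t(V)=\int_0^tV(X_s)ds,\qquad I_T^*(V)=\sup_{t\le T}|I_t(V)|,
\]
satisfies the inequality
\begin{equation}\label{kv2}
\big(\E I_T^*(V)^2\big)^{1/2}\le C\sqrt T\,|A^{-1/2}V|_{L_2(\mu)} .
\end{equation}
It goes back to Kipnis and Varadhan \cite{KV}; for non-reversible processes and
chains see \cite{Wu1,KLO,CL}. Its right-hand side involves neither the
antisymmetric part of $L$ nor a mixing rate, which makes it a basic tool in the
fluctuation theory of particle systems. The natural analogue for higher moments is
\begin{equation}\label{kvp}
\big(\E I_T^*(V)^p\big)^{1/p}\le C(p)\sqrt T\,|A^{-1/2}V|_{L_p(\mu)},\qquad p>2 .
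\end{equation}

For a diffusion, forward and backward martingales (the It\^o trick of
\cite{GuJ}) bound the left-hand side of (\ref{kvp}) by
$C(p)\sqrt T|\Gamma(u)^{1/2}|_{L_p}$, where $u=A^{-1}V$ and
$\Gamma(u)=L(u^2)-2uLu$. To reach (\ref{kvp}) in this way one needs the Riesz
transform estimate
\begin{equation}\label{riesz}
|\Gamma(u)^{1/2}|_{L_p}\le C(p)|A^{1/2}u|_{L_p}.
\end{equation}
Funaki \cite{Fu} derived (\ref{kvp}) and an $L_p$ Boltzmann--Gibbs principle for
the one-dimensional Ginzburg--Landau model with a uniformly convex potential,
where (\ref{riesz}) follows from a theorem of Bakry \cite{Ba}. He left open the
extension of this approach to non-convex potentials and to Kawasaki dynamics.
The following example shows that (\ref{riesz}) cannot serve in general.

\begin{example}
Let $X$ move on $\{-1,0,1\}$, from $\pm1$ to $0$ at rate $\varepsilon\le1$ and from
$0$ to each of $\pm1$ at rate $1/2$. It is reversible and
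$\mu(0)=\varepsilon/(1+\varepsilon)$. For $u(x)=x$ we have $Au=\varepsilon u$ and
$\Gamma(u)(0)=1$. Thus $|\Gamma(u)^{1/2}|_{L_p}\ge(\varepsilon/2)^{1/p}$, while
$|A^{1/2}u|_{L_p}\le\varepsilon^{1/2}$. For no $p>2$ does (\ref{riesz}) hold
uniformly in $\varepsilon$.
\end{example}

A second line of work concerns general stationary sequences. For a chain with
transition operator $P$, it gives $(\E I_n^*(V)^p)^{1/p}=O(n^{1-\theta})$,
$\theta=\min(1/2,1-1/p)$, under the Maxwell--Woodroofe type condition
\begin{equation}\label{mw}
\sum_{n\ge1}n^{\theta-2}\Big|\sum_{k<n}P^kV\Big|_{L_p}<\infty .
\end{equation}
This is due to Peligrad, Utev and Wu \cite{PUW} for $p\ge2$ and to Wu and Zhao
\cite{WZ} for $p<2$. See \cite{MP,Cu,Gi} for Rosenthal inequalities and limit
theorems under conditions of this kind, and \cite{DL} for ergodic theorems for
the fractional coboundaries $(I-P)^\theta f$.

In this paper we prove (\ref{kvp}), with $C(p)=C\sqrt p$, for all stationary
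chains and for all processes satisfying a mild condition on domains. We do not
prove (\ref{riesz}) for the models mentioned in \cite{Fu}; we show that it is not
needed. We also obtain the analogue of (\ref{kv2}) for $1<p<2$, in which
$\sqrt T$ and $A^{-1/2}$ are replaced by $T^{1/p}$ and $A^{-(1-1/p)}$, together
with a Marcinkiewicz--Zygmund law without a logarithmic factor. For reversible
chains our hypotheses are strictly weaker than (\ref{mw}) (see Remark \ref{rmw}).
For $p>2$ the proof combines an energy estimate for the Feynman--Kac equation with
an $L_1$ Leibniz rule for $A^{1/2}$. For $p<2$ we truncate a Littlewood--Paley
decomposition of $V$ at a height depending on the scale.

The results are stated in Section 2. Section 3 contains two moment estimates
under quadratic form conditions, and Sections 4 and 5 treat $p\ge2$ and $p<2$.
In Section 6 we deduce an invariance principle in H\"older spaces and an $L_p$
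Boltzmann--Gibbs principle for Kawasaki dynamics.

\section{Notation, function spaces and main results}

\subsection{Notation}

Let $(E,\mathcal B,\mu)$ be a standard Borel probability space. All functions are
real. We write $|g|_p$ for the norm of $L_p=L_p(\mu)$,
$\la f,g\ra=\int fg\,d\mu$, and $\|\xi\|_p=(\E|\xi|^p)^{1/p}$ for a random
variable $\xi$. A Markov operator is a positive linear operator $K$ on $L_1$ with
$K1=1$ and $\la Kg,1\ra=\la g,1\ra$. It is given by a transition kernel and
contracts every $L_p$. Constants $C$ are absolute unless their arguments are
indicated, and may change from line to line.

Two cases are considered simultaneously.

(C) $X_t$, $t\ge0$, is a measurable stationary Markov process in $E$ with law
$\mu$. Its transition semigroup $P_t$ is strongly continuous in $L_2$, with
generator $L$ and domain $D(L)$.

(D) $X_n$, $n\ge0$, is a stationary Markov chain in $E$ with law $\mu$ and
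transition operator $P$. We put $L=P-I$, $D(L)=L_2$, $X_t=X_{[t]}$, and $T$ runs
over the positive integers. Thus $I_T^*(V)=\max_{m\le T}|\sum_{k<m}V(X_k)|$.

In both cases we set $\cE(\phi)=-\la L\phi,\phi\ra$ for $\phi\in D(L)$, and
\[
\pi(V,r)=\sup_T\Pb\big(I_T^*(V)>r\sqrt T\big),\qquad r>0 .
\]

\subsection{Function spaces}\label{spaces}

Let $A\ge0$ be a self-adjoint operator in $L_2$ such that the operators $e^{-tA}$
are Markov. For $0<\theta\le1$, subordination shows that $e^{-tA^\theta}$ is a
Markov semigroup, strongly continuous in $L_p$, $1\le p<\infty$ (see
\cite[IX.11]{Yo}). Its generator in $L_p$ is again denoted by $-A^\theta$, and its
domain by $D_p^\theta$. If $A$ is bounded, then $D_p^\theta=L_p$. The set
$(I+A^\theta)^{-1}L_\infty$ is a core in $D_p^\theta$ and consists of bounded
elements of $D_2^\theta$.

The symmetric Markov operators $Q_y=e^{-yA^{1/2}}$, $y>0$, are given by
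\[
Q_y=\frac{y}{2\sqrt\pi}\int_0^\infty t^{-3/2}e^{-y^2/4t}e^{-tA}dt .
\]
Hence, as in \cite{Me},
\begin{equation}\label{har}
Q_zg\le\frac zy\,Q_yg,\qquad g\ge0,\quad z\ge y>0 .
\end{equation}

Since $\E I_T^*(V)\le T|V|_1$, Fatou's lemma shows that $\|I_T^*(V)\|_p$,
$\pi(V,r)$ and $\Pb(\sup_TT^{-1/p}I_T^*(V)>r)$ are lower semicontinuous functions
of $V\in L_1$. This justifies all passages to the limit in $V$ below. In
particular, it suffices to prove our inequalities on a core.

\subsection{Main results}

The following assumption is in force everywhere.

\medskip
\textbf{A.} The operator $A$ is as in Subsection \ref{spaces},
$D(L)\subseteq D_2^{1/2}$, and
\[
|A^{1/2}\phi|_2^2\le\cE(\phi),\qquad \phi\in D(L).
\]

\begin{remark}
Assumption \textbf{A} holds with $A=I-(P+P^*)/2$ for every chain, and with $A=-L$
for every reversible process. As $A^{1/2}$ is closed, it is enough to verify it on
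a core of $L$. One may take for $A$ the operator of any conservative symmetric
Dirichlet form that is dominated by $\cE$ on such a core.
\end{remark}

\begin{proposition}\label{main1}
There is an absolute constant $C$ such that for all $2\le p<\infty$,
$f\in D_p^{1/2}$ and $T$,
\begin{equation}\label{m1}
\|I_T^*(A^{1/2}f)\|_p\le C\sqrt{pT}\,|f|_p .
\end{equation}
If $p>2$, then moreover
\begin{equation}\label{m2}
\int_0^\infty pr^{p-1}\pi(A^{1/2}f,r)dr\le\frac p{p-2}\big(C\sqrt p\,|f|_p\big)^p .
\end{equation}
If $f\in D_2^{1/2}$ and $|f|_\infty\le1$, then $\pi(A^{1/2}f,r)\le Ce^{-r^2/C}$.
\end{proposition}

\begin{proposition}\label{main2}
Let $1<p<2$, $\theta=1-1/p$, $f\in D_p^\theta$ and $V=A^\theta f$. Then for all
$T$ and $r>0$,
\begin{gather}
\|I_T^*(V)\|_p\le C(p)T^{1/p}|f|_p,\label{m3}\\
\Pb\Big(\sup_TT^{-1/p}I_T^*(V)>r\Big)\le C(p)r^{-p}|f|_p^p,\label{m4}
\end{gather}
and $T^{-1/p}I_T^*(V)\to0$ almost surely as $T\to\infty$.
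\end{proposition}

Together these statements determine all admissible exponents.

\begin{corollary}\label{range}
Let $1<p<\infty$ and $0<\theta\le\theta_p=\min(1/2,1-1/p)$. Then
\begin{equation}\label{m5}
\|I_T^*(A^\theta f)\|_p\le C_{p,\theta}T^{1-\theta}|f|_p,\qquad f\in D_p^\theta,
\end{equation}
where $C_{p,\theta}\le Cp^\theta$ if $p\ge2$ and $C_{p,\theta}\le C(p)$ if $p<2$.
Already in the class of i.i.d.\ sequences, (\ref{m5}) fails for
$\theta_p<\theta\le1$, and the order $p^\theta$ cannot be improved.
\end{corollary}

\begin{proof}
Let $\gamma=\theta/\theta_p<1$, $B=A^{\theta_p}$ and
$K=C_{p,\theta_p}T^{1-\theta_p}$. On the core $D_p^{\theta_p}$ we have
\[
A^\theta f=\frac{\sin\pi\gamma}{\pi}\int_0^\infty s^{\gamma-1}B(s+B)^{-1}f\,ds .
\]
Since $s(s+B)^{-1}$ is Markov, Propositions \ref{main1} and \ref{main2} give
\[
\|I_T^*(B(s+B)^{-1}f)\|_p\le\min(2T,K/s)|f|_p.
\]
We split the integral at $s=K/T$ and use
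$\sin\pi\gamma\le\pi\min(\gamma,1-\gamma)$. This yields the bound
$3K^\gamma T^{1-\gamma}|f|_p$, which is (\ref{m5}).

For an i.i.d.\ sequence and $A=I-P$ we have $A^\theta f=f$ if $\la f,1\ra=0$. If
$f=\pm1$, then $\|I_n(f)\|_p\ge\sqrt n/C$, so $\theta\le1/2$ is necessary. Also
$\|I_n(f)\|_p\ge n/2$ for $n=[p]$, so $C_{p,\theta}\ge[p]^\theta/2$. If $f$ takes
each of the values $\pm1$ with probability $1/(2n)$ and is zero otherwise, then
$|f|_p=n^{-1/p}$ and $\Pb(|I_n(f)|=1)\ge1/e$. So $\theta\le1-1/p$ is necessary.
\end{proof}

In continuous time the integrand may depend on time, as it does in \cite{Fu}.

\begin{corollary}\label{time}
In the case (C), for $0<\theta\le\theta_p$ and $f\in L_p([0,T];D_p^\theta)$,
\[
\Big\|\sup_{t\le T}\Big|\int_0^tA^\theta f_s(X_s)ds\Big|\Big\|_p\le
4C_{p,\theta}T^{1-\theta}\Big(\frac1T\int_0^T|f_s|_p^pds\Big)^{1/p}.
\]
\end{corollary}

\begin{proof}
Let $\tau$ be uniform on $[0,T)$ and independent of $X$. The process
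$(\tau+t \bmod T,X_t)$ is stationary and Markov. Products of smooth periodic
functions and elements of $D(L)$ span a core of its generator, and its form on
this core is $T^{-1}\int_0^T\cE(\phi(s,\cdot))ds$. So it satisfies \textbf{A} with
$A$ acting in the second variable. Let $\bar I$ be its additive functional for
$(s,x)\mapsto A^\theta f_s(x)$. By the stationarity of $X$, the supremum to be
estimated has the law of
$\sup_{t\le T}|\bar I_{T-\tau+t}-\bar I_{T-\tau}|\le2\bar I_{2T}^*$.
Now apply (\ref{m5}).
\end{proof}

\begin{remark}\label{rmw}
For a reversible chain, (\ref{mw}) implies $V=A^\theta f$ with
$f=\sum_{n\ge1}a_n\sum_{k<n}P^kV\in L_p$. Here
$(1-x)^{1-\theta}=1-\sum a_nx^n$, so that $a_n=O(n^{\theta-2})$ (cf.\ \cite{DL}).
The converse is false. Let the chain consist of independent signs $e_k$, $k\ge1$,
where $e_k$ is resampled at each step with probability $2^{-k}$. Then
$Ae_k=2^{-k}e_k$, and $f=\sum e_k/k$ belongs to every $L_p$, $p<\infty$. For
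$V=A^\theta f$ and $2^k\le n<2^{k+1}$, the coefficient of $e_k$ in
$\sum_{i<n}P^iV$ is at least $2^{k(1-\theta)}/(2k)$. So the series (\ref{mw})
diverges.
\end{remark}

\section{Moment estimates under quadratic form conditions}

In this section $a,b>0$, and we use the conditions
\begin{align}
|\la V,\phi\ra|&\le a\,\cE(\phi)^{1/2},&&\phi\in D(L),\label{ca}\\
|\la V,\phi^2\ra|&\le b\,|\phi|_2\,\cE(\phi)^{1/2},&&\phi\in D(L).\label{cb}
\end{align}
The first lemma is (\ref{kv2}). We give the forward-backward martingale proof (see
\cite{LZ,Wu1,CL}), arranged so that no assumption on $D(L^*)$ is needed.

\begin{lemma}\label{l2}
If $V\in L_2$ satisfies (\ref{ca}), then $\|I_T^*(V)\|_2\le5a\sqrt T$.
\end{lemma}

\begin{proof}
Consider the case (D). Let $S=I-(P+P^*)/2$, $\lambda>0$ and $u=(\lambda+S)^{-1}V$.
Then $\lambda|u|_2^2+\cE(u)\le a\cE(u)^{1/2}$. Hence $\cE(u)\le a^2$, and
$Su=V-\lambda u\to V$ in $L_2$ as $\lambda\to0$. So we may assume that $V=Su$ with
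$\cE(u)\le a^2$. Put $v=u-P^*u$ and
\[
d_k=u(X_{k+1})-Pu(X_k),\qquad d_k^*=u(X_k)-P^*u(X_{k+1}).
\]
These are forward and backward martingale differences, and
\[
2I_m(V)=\sum_{k<m}d_k+\sum_{k<m}d_k^*-v(X_m)+v(X_0).
\]
Each of $d_k$, $-d_k^*$, $v(X_{k+1})$ is an orthogonal projection of
$u(X_{k+1})-u(X_k)$, whose second moment is $2\cE(u)\le2a^2$. We write the second
sum as $\sum_{k<T}-\sum_{m\le k<T}$ and apply Doob's inequality. Together with
$\max_{1\le m\le T}v(X_m)^2\le\sum_{m=1}^Tv(X_m)^2$ this gives
\[
2\|I_T^*(V)\|_2\le(2+3+1+1)a\sqrt{2T}\le10a\sqrt T .
\]

In the case (C) let $\delta=T/n$ and $V_\delta=\delta^{-1}\int_0^\delta P_s^*Vds$.
For $\phi\in D(L)$,
\[
\la\phi-P_\delta\phi,\phi\ra\ge\tfrac12\big(|\phi|_2^2-|P_\delta\phi|_2^2\big)
=\int_0^\delta\cE(P_s\phi)ds .
\]
Therefore $V_\delta$ satisfies (\ref{ca}) for the chain $X_{k\delta}$, with
$a\delta^{-1/2}$ in place of $a$. By the first part,
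\[
\Big\|\sup_{t\le T}\Big|\int_0^tV_\delta(X_{\delta[s/\delta]})ds\Big|\Big\|_2
\le5a\sqrt T .
\]
It remains to let $n\to\infty$, since
$\sup_s\|V_\delta(X_{\delta[s/\delta]})-V(X_s)\|_2\to0$.
\end{proof}

Bounding a Feynman--Kac semigroup by its quadratic form is standard (see
\cite{Wu2,Le}). Under (\ref{cb}) this gives a Gaussian tail. For interpolation
without loss we also need the factor $a^2$ in the next lemma.

\begin{lemma}\label{lq}
Let $V\in L_\infty$ satisfy (\ref{ca}) and (\ref{cb}). Then for every even integer
$q\ge4$,
\[
\|I_T^*(V)\|_q\le84\sqrt{qT}\,a^{2/q}b^{1-2/q}.
\]
\end{lemma}

\begin{proof}
By homogeneity we take $b=1$. Consider first the case (C). For real $\lambda$ let
$v_t=e^{t(L+\lambda V)}1-1$. Since $V$ is bounded and $1\in D(L)$, the function
$v_t\in D(L)$ is continuously differentiable in $L_2$, and
\[
v_t'=Lv_t+\lambda Vv_t+\lambda V,\qquad v_0=0 .
\]
Taking $\phi=1$ in (\ref{ca}), we get $\la V,1\ra=0$. By the Feynman--Kac formula
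and Jensen's inequality, $m_t:=\la v_t,1\ra=\E e^{\lambda I_t(V)}-1\ge0$.
Conditions (\ref{ca}) and (\ref{cb}) give
\begin{align*}
\frac d{dt}|v_t|_2^2&\le-2\cE(v_t)+2|\lambda|(|v_t|_2+a)\cE(v_t)^{1/2}
\le-\cE(v_t)+2\lambda^2(|v_t|_2^2+a^2),\\
m_t'&=\lambda\la V,v_t\ra\le\cE(v_t)+\tfrac14\lambda^2a^2 .
\end{align*}
Thus $z_t=|v_t|_2^2+m_t$ satisfies $z_t'\le2\lambda^2z_t+\frac94\lambda^2a^2$ and
$z_0=0$. Hence $m_t\le z_t\le2a^2e^{2\lambda^2t}$. Using this for $\pm\lambda$, we
obtain
\[
\frac{\lambda^q}{q!}\E I_t(V)^q\le\E\cosh(\lambda I_t(V))-1\le2a^2e^{2\lambda^2t}.
\]
With $\lambda^2=q/(4t)$ and $2\,q!\le q^q$, this becomes
$\E I_t(V)^q\le a^2(4eqt)^{q/2}$. By dyadic chaining and stationarity,
\[
\|I_T^*(V)\|_q\le\sum_{l\ge0}2^{l/q}\|I_{T2^{-l}}(V)\|_q
\le a^{2/q}\sqrt{4eqT}\sum_{l\ge0}2^{-l/4}\le21a^{2/q}\sqrt{qT}.
\]

In the case (D), let $\tau_0,\tau_1,\dots$ be independent standard exponential
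variables, independent of $X$, and let $\sigma_m=\sum_{k<m}\tau_k$. The process
equal to $X_m$ on $[\sigma_m,\sigma_{m+1})$ falls under the case (C) with generator
$P-I$. Let $\tilde I$ be its additive functional for $V$. For $m\le T$,
exchangeability gives
\[
\E\big[\tilde I_{\sigma_m}1_{\sigma_T\le4T}\,\big|\,X\big]=c_TI_m(V),\qquad
c_T=\frac1T\E\sigma_T1_{\sigma_T\le4T}\ge1-\frac{\E\sigma_T^2}{4T^2}\ge\frac12 .
\]
Hence $I_T^*(V)\le2\E[\tilde I_{4T}^*|X]$, and the first part applies.
\end{proof}

\section{Proof of Proposition \ref{main1}}

$1^0$. Fix $\varepsilon>0$ and let $B=\varepsilon^{-1}(I-Q_\varepsilon)$. By the
spectral theorem and Assumption \textbf{A},
\begin{equation}\label{b1}
|B\phi|_2\le|A^{1/2}\phi|_2\le\cE(\phi)^{1/2},\qquad\phi\in D(L).
\end{equation}
Since $Q_\varepsilon(\phi^2)\ge(Q_\varepsilon\phi)^2\ge2\phi Q_\varepsilon\phi-\phi^2$,
we have the inequality $B(\phi^2)\le2\phi B\phi$ of C\'ordoba and C\'ordoba
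\cite{CC}. The function $B(\phi^2)$ has mean zero, so this one-sided bound controls
its $L_1$-norm:
\begin{equation}\label{b2}
|B(\phi^2)|_1=2\int\big(B(\phi^2)\big)^+d\mu\le4|\phi|_2|B\phi|_2 .
\end{equation}
Let $g\in L_\infty$. As $B$ is symmetric, (\ref{b1}) and (\ref{b2}) show that
$V=Bg$ satisfies (\ref{ca}) and (\ref{cb}) with $a=|g|_2$ and $b=4|g|_\infty$. By
Lemmas \ref{l2} and \ref{lq}, for even $q\ge4$,
\begin{equation}\label{b3}
\|I_T^*(Bg)\|_2\le5\sqrt T|g|_2,\qquad
\|I_T^*(Bg)\|_q\le N\sqrt T|g|_2^{2/q}|g|_\infty^{1-2/q},
\end{equation}
where $N=336\sqrt q$.

$2^0$. We interpolate by Marcinkiewicz's method. Let $p>2$, and let $q$ be an even
integer with $2p\le q\le3p$. Let $f$ be bounded and $|f|_p\le1$. For
$k\in\mathbf Z$ put
\[
E_k=\{2^{k-1}<|f|\le2^k\},\qquad m_k=\mu(E_k),
\]
so that $\sum_k2^{kp}m_k\le2^p$. We apply the second inequality in (\ref{b3}) to
each $f1_{E_k}$ and the first one to $f1_{|f|>2^j}$:
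\begin{gather*}
\|I_T^*(B(f1_{|f|\le2^j}))\|_q\le N\sqrt T\,s_j,\qquad
s_j=\sum_{k\le j}2^km_k^{1/q},\\
\E I_T^*(B(f1_{|f|>2^j}))^2\le25T\sum_{k>j}4^km_k .
\end{gather*}
With $r_j=2^{j+1}N$, Chebyshev's inequality gives
\[
\pi(Bf,r_j)\le(2^{-j}s_j)^q+4^{-j}\sum_{k>j}4^km_k .
\]
Since $1-p/q\ge1/2$, Young's inequality for convolutions yields
\[
\sum_j2^{jp}(2^{-j}s_j)^q
=\sum_j\Big(\sum_{k\le j}2^{-(j-k)(1-p/q)}(2^{kp}m_k)^{1/q}\Big)^q\le4^q2^p\le2^{7p}.
\]
Also,
\[
\sum_j2^{j(p-2)}\sum_{k>j}4^km_k=\frac1{2^{p-2}-1}\sum_k2^{kp}m_k
\le\frac{2^p}{(p-2)\ln2}.
\]
As $\pi(Bf,\cdot)$ is nonincreasing, we conclude that
\begin{equation}\label{b4}
\int_0^\infty pr^{p-1}\pi(Bf,r)dr\le\sum_jr_{j+1}^p\pi(Bf,r_j)
\le\frac p{p-2}(C\sqrt p)^p .
\end{equation}

$3^0$. For $p\ge3$, (\ref{b4}) implies
\begin{equation}\label{b5}
\|I_T^*(Bf)\|_p\le C\sqrt{pT}\,|f|_p,\qquad f\in L_\infty .
\end{equation}
For $p=2$ this is in (\ref{b3}). For $2<p<3$ we apply the Riesz--Thorin theorem to
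the linear map $f\mapsto I_\tau(Bf)$, where $\tau$ is an arbitrary random variable
in $[0,T]$. Given $f$, we then choose for $\tau$ the first point at which
$|I_t(Bf)|$ is maximal. Thus (\ref{b5}) holds for all $p\ge2$, with an absolute
constant.

If $f\in D_2^{1/2}\cap L_\infty$, then $Bf\to A^{1/2}f$ in $L_2$ as
$\varepsilon\to0$. So (\ref{m1}) and (\ref{m2}) hold for such $f$, and by
Subsection \ref{spaces} for all $f\in D_p^{1/2}$. Finally, if $|f|_\infty\le1$,
Chebyshev's inequality and (\ref{m1}) with $p=(r/(eC))^2$ give
$\pi(A^{1/2}f,r)\le e^{-p}$ whenever this $p$ is at least $2$. This proves the last
assertion. \qed

\section{Proof of Proposition \ref{main2}}

In this section $1<p<2$ and $\theta=1-1/p$.

\subsection{Auxiliary results}

Let $f\ge0$ be bounded. Put $u_y=Q_yf$ and $F_y=u_y-u_{2y}$. By (\ref{har}),
$0\le u_{2y}\le2u_y$, and hence $|F_y|\le u_y$. We set $F_y^2u_y^{p-2}=0$ where
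$u_y=0$. The first lemma is a finite difference form of an estimate of Stein
\cite{St}.

\begin{lemma}\label{sq}
We have
\[
\int_0^\infty\int F_y^2u_y^{p-2}d\mu\,\frac{dy}y\le\frac{16}{p-1}|f|_p^p .
\]
\end{lemma}

\begin{proof}
For $s,t\ge0$,
\begin{equation}\label{conv}
s^p-t^p-pt^{p-1}(s-t)\ge(p-1)(s^{p/2}-t^{p/2})^2 .
\end{equation}
Indeed, for $t=1$ this is the arithmetic-geometric mean inequality
$(2-p)s^p+2(p-1)s^{p/2}\ge ps$. Let $(Y,Y')$ have the symmetric law
$\mu(dx)Q_{y/2}(x,dx')$. Then $\E[u_y(Y)|Y']=u_{3y/2}(Y')$ and
$\E[u_{3y/2}(Y')|Y]=u_{2y}(Y)$. Taking expectations in (\ref{conv}), we get
\begin{align*}
(p-1)\|u_y(Y)^{p/2}-u_{3y/2}(Y')^{p/2}\|_2^2&\le|u_y|_p^p-|u_{3y/2}|_p^p,\\
(p-1)\|u_{3y/2}(Y')^{p/2}-u_{2y}(Y)^{p/2}\|_2^2&\le|u_{3y/2}|_p^p-|u_{2y}|_p^p .
\end{align*}
Since $u_{2y}\le2u_y$, the mean value theorem gives
$F_y^2u_y^{p-2}\le8(u_y^{p/2}-u_{2y}^{p/2})^2$. Therefore
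\[
\int F_y^2u_y^{p-2}d\mu\le\frac{16}{p-1}\big(|u_y|_p^p-|u_{2y}|_p^p\big).
\]
The integral of the last bracket against $dy/y$ is at most $|f|_p^p\ln2$.
\end{proof}

For $k\in\mathbf Z$ and $h>0$ let $\Lambda_k(h)=\{4^{k/p}u_{2^k}>h\}$. The next
proof uses Rota's martingale representation \cite{Ro}.

\begin{lemma}\label{mx}
For every integer $N\ge1$ there is $W_0\ge0$ with $|W_0|_1\le C(p)|f|_p^p$ such
that for each $h>0$,
\[
\sum_{k=-N}^{N-1}4^{-k\theta}Q_{2^k}\big(u_{2^k}1_{\Lambda_k(h)}\big)\le h^{1-p}W_0 .
\]
\end{lemma}

\begin{proof}
Consider a Markov sequence $Y,Y_{-N},\dots,Y_{N-1}$, where $Y$ has law $\mu$, the
transition from $Y$ to $Y_{-N}$ is $Q_{2^{-N}}$, and that from $Y_k$ to $Y_{k+1}$
is $Q_{2^k}$. The transition from $Y$ to $Y_k$ is then $Q_{2^k}$. By symmetry,
\[
M_k:=u_{2^k}(Y_k)=\E[f(Y)|Y_k,\dots,Y_{N-1}].
\]
So $M=\max_kM_k$ satisfies $\|M\|_p\le\frac p{p-1}|f|_p$ by Doob's inequality. The
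sum in the statement, evaluated at $Y$, equals
\begin{align*}
\E\Big[\sum_k4^{-k\theta}M_k1_{4^{k/p}M_k>h}\,\Big|\,Y\Big]
&\le\E\Big[M\sum_{k:\,4^{-k}<(M/h)^p}4^{-k\theta}\,\Big|\,Y\Big]\\
&\le\frac{h^{1-p}}{1-4^{-\theta}}\E[M^p|Y],
\end{align*}
because $p\theta=p-1$. We take $W_0(Y)=(1-4^{-\theta})^{-1}\E[M^p|Y]$.
\end{proof}

Let $R_y=Q_y(I-Q_y)^2$, and define the linear operator
\begin{equation}\label{un}
U_Nf=\int_{2^{-N}}^{2^N}y^{-2\theta}R_y(Q_y-Q_{2y})f\,\frac{dy}y .
\end{equation}
The following decomposition plays the part that truncation at the level $h$ plays
for independent summands.

\begin{lemma}\label{dec}
Let $f\ge0$ be bounded and $N\ge1$. There are $W\ge0$ and a nondecreasing function
$G\ge0$ on $(0,\infty)$ such that
\begin{equation}\label{d1}
|W|_1+\int_0^\infty h^{p-3}G(h)dh\le C(p)|f|_p^p,
\end{equation}
and for each $h>0$ we can write $U_Nf=V_h'+V_h''$ with $V_h''\in L_2$ and
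\begin{equation}\label{d2}
|V_h'|\le h^{1-p}W,\qquad
\la V_h'',\phi\ra^2\le G(h)\cE(\phi),\quad\phi\in D(L).
\end{equation}
\end{lemma}

\begin{proof}
For $2^k\le y<2^{k+1}$ put $F_{y,h}'=F_y1_{\Lambda_k(h)}$ and
$F_{y,h}''=F_y-F_{y,h}'$. Define $V_h'$ and $V_h''$ by substituting these functions
for $F_y=(Q_y-Q_{2y})f$ in (\ref{un}). For such $y$, (\ref{har}) gives
$|F_y|\le u_y\le2u_{2^k}$ and
\[
|R_yg|\le(Q_y+2Q_{2y}+Q_{3y})|g|\le16Q_{2^k}|g| .
\]
By Lemma \ref{mx}, $|V_h'|\le h^{1-p}W$ with $W=32W_0$.

Next, by the spectral theorem,
\[
\int_0^\infty y^{-2}|R_y\phi|_2^2\frac{dy}y
=|A^{1/2}\phi|_2^2\int_0^\infty s^{-3}e^{-2s}(1-e^{-s})^4ds\le\cE(\phi).
\]
As $2-4\theta=4/p-2$, the Cauchy--Schwarz inequality gives the second bound in
(\ref{d2}) with the nondecreasing function
\[
G(h)=\int_{2^{-N}}^{2^N}y^{4/p-2}|F_{y,h}''|_2^2\frac{dy}y .
\]
Outside $\Lambda_k(h)$ we have $y^{2/p}u_y\le8\cdot4^{k/p}u_{2^k}\le8h$. Moreover,
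\[
\int_{y^{2/p}u_y/8}^\infty h^{p-3}dh=\frac{8^{2-p}}{2-p}\,y^{2-4/p}u_y^{p-2}.
\]
The powers of $y$ cancel, and by Fubini's theorem
\[
\int_0^\infty h^{p-3}G(h)dh\le\frac8{2-p}\int_0^\infty\int F_y^2u_y^{p-2}d\mu\frac{dy}y .
\]
Now (\ref{d1}) follows from Lemma \ref{sq}.
\end{proof}

\subsection{Proof of Proposition \ref{main2}}

$1^0$. Let $f\ge0$ be bounded. By (\ref{d2}),
\begin{equation}\label{incl}
\{I_T^*(U_Nf)>2h\}\subseteq\{I_T(W)>h^p\}\cup\{I_T^*(V_h'')>h\}.
\end{equation}
By Lemma \ref{l2}, the last event has probability at most $25Th^{-2}G(h)$. We
integrate against $ph^{p-1}dh$ and use (\ref{d1}):
\[
2^{-p}\E I_T^*(U_Nf)^p\le T|W|_1+25pT\int_0^\infty h^{p-3}G(h)dh\le C(p)T|f|_p^p .
\]

$2^0$. Now use (\ref{incl}) with $T=2^j$ and $h=h_j=r2^{j/p}$, where
$j\in\mathbf Z$ in the case (C) and $j\ge0$ in the case (D). By the maximal ergodic
inequality, $\Pb(\sup_j2^{-j}I_{2^j}(W)>r^p)\le r^{-p}|W|_1$. Hence
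\[
\Pb\Big(\sup_j2^{-j/p}I_{2^j}^*(U_Nf)>2r\Big)\le
r^{-p}|W|_1+25r^{-p}\sum_jh_j^{p-2}G(h_j).
\]
Since $G$ is nondecreasing, the sum is at most $C\int_0^\infty h^{p-3}G(h)dh$. Also,
$I_T^*$ is nondecreasing in $T$, so the supremum over all $T$ is at most twice the
dyadic one.

$3^0$. Thus (\ref{m3}) and (\ref{m4}) hold for $V=U_Nf$, uniformly in $N$, if
$f\ge0$ is bounded. Writing $f=f^+-f^-$, we get them for every bounded $f$. If in
addition $f\in D_2^\theta$, the spectral theorem shows that in $L_2$
\[
U_Nf\to\kappa A^\theta f,\qquad
\kappa=\int_0^\infty s^{-2\theta-1}e^{-2s}(1-e^{-s})^3ds\in(0,\infty).
\]
By Subsection \ref{spaces}, (\ref{m3}) and (\ref{m4}) follow for all
$f\in D_p^\theta$.

$4^0$. Let $f_0=1_{\{0\}\cup[\varepsilon,1/\varepsilon]}(A)g$, where $g\in L_2$ and
$0<\varepsilon<1$. Such functions belong to $D_2^\theta\subseteq D_p^\theta$ and are
dense in $L_p$. The function $V_0=A^\theta f_0$ satisfies (\ref{ca}) for some $a$.
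By Lemma \ref{l2}, $\sum_{j\ge0}\E(2^{-j/p}I_{2^j}^*(V_0))^2<\infty$, so
$T^{-1/p}I_T^*(V_0)\to0$ almost surely. Applying (\ref{m4}) to $f-f_0$, we get
\[
\Pb\Big(\limsup_{T\to\infty}T^{-1/p}I_T^*(V)>r\Big)\le C(p)r^{-p}|f-f_0|_p^p .
\]
The right-hand side can be made arbitrarily small. \qed

\section{Two applications}

\subsection{Invariance principle in H\"older spaces}

For $0<\alpha<1$ let
\[
\omega_\delta(z)=\sup_{0<t-s\le\delta}\frac{|z(t)-z(s)|}{(t-s)^\alpha}.
\]
Let $C_0^\alpha$ be the separable space of functions $z$ on $[0,1]$ with $z(0)=0$
and $\omega_\delta(z)\to0$ as $\delta\to0$, normed by $\omega_1$. Let $w$ be a
standard Wiener process. Under (\ref{mw}), convergence in $C_0^{1/2-1/p}$ was proved
by Giraudo \cite{Gi}. The exponent is optimal for i.i.d.\ summands with $p$ moments
(see \cite{RS}).

\begin{corollary}
Let $X$ be reversible and ergodic, $A=-L$, $p>2$, $f\in D_p^{1/2}$ and
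$V=A^{1/2}f$. Then $Z_T(t)=T^{-1/2}I_{Tt}(V)$ converges in law to $\sigma w$ in
$C_0^\alpha$ as $T\to\infty$, where $\alpha=1/2-1/p$ and
$\sigma^2=\lim T^{-1}\E I_T(V)^2$. Moreover,
$\E\sup_{t\le1}|Z_T(t)|^p\to\sigma^p\E\sup_{t\le1}|w(t)|^p$.
\end{corollary}

\begin{proof}
Since $V$ is in the range of $A^{1/2}$ in $L_2$, the theorem of \cite{KV} gives
convergence in law in $C[0,1]$. By (\ref{m2}), the variables $\sup_t|Z_T(t)|^p$ are
uniformly integrable, which proves the last assertion. As $V\in L_p$, the paths of
$Z_T$ lie in $C_0^\alpha$. For tightness it remains to show that for each
$\varepsilon>0$,
\begin{equation}\label{tight}
\lim_{\delta\to0}\limsup_{T\to\infty}\Pb(\omega_\delta(Z_T)>\varepsilon)=0 .
\end{equation}

Let $\delta\le1/2$ and $\delta T\ge1$. Put
\[
J_{l,k}=\sup_{t\le2^{l+1}}|I_{k2^l+t}(V)-I_{k2^l}(V)|.
\]
If $2^{l-1}<t-s\le2^l$ and $k=[s2^{-l}]$, then
\[
|I_t(V)-I_s(V)|(t-s)^{-\alpha}\le2^{1-(l-1)\alpha}J_{l,k}.
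\]
In the case (D) the bound with $l=0$ holds for all $t-s\le1$, by piecewise
linearity, so only $l\ge0$ is used. Hence $\omega_\delta(Z_T)>\varepsilon$ implies
that $J_{l,k}>r_l2^{(l+1)/2}$ for some $l,k$ with $2^l\le2\delta T$ and
$0\le k\le T2^{-l}$, where $r_l=\frac\varepsilon4(T2^{-l})^{1/p}$. By stationarity,
\[
\Pb(\omega_\delta(Z_T)>\varepsilon)\le\sum_l2T2^{-l}\pi(V,r_l)
\le4\Big(\frac4\varepsilon\Big)^p
\int_{\frac\varepsilon4(4\delta)^{-1/p}}^\infty pr^{p-1}\pi(V,r)dr .
\]
Now (\ref{tight}) follows from (\ref{m2}).
\end{proof}

\subsection{Kawasaki dynamics}

Let $E=\{0,1\}^{\mathbf Z/N\mathbf Z}$, $N\ge3$, and let $\mu$ be the Bernoulli
measure of density $\rho\in(0,1)$. Denote by $\eta^{x,x+1}$ the configuration $\eta$
with the coordinates $x$ and $x+1$ exchanged, and by $\tau_x$ the shift. Let $X$ be
any continuous time chain on $E$ that is stationary under $\mu$ and whose jump rates
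satisfy
\[
c(\eta,\eta^{x,x+1})+c(\eta^{x,x+1},\eta)\ge c_0>0\quad\text{if }\eta_x\ne\eta_{x+1}.
\]
The rates may be asymmetric and may depend on the whole configuration.

Let $\psi$ be a function of $\eta_1,\dots,\eta_k$, $k\ge2$, and let $\tilde\psi(r)$
be its mean under the Bernoulli measure of density $r$. Put $\xi_x=\eta_x-\rho$ and
\[
\Psi_\ell=\psi-\frac{\tilde\psi''(\rho)}2
\bigg[\Big(\frac1\ell\sum_{x=1}^\ell\xi_x\Big)^2-\frac{\rho(1-\rho)}\ell\bigg].
\]
For $p=2$, the following estimate is the second order Boltzmann--Gibbs principle of
Gon\c calves and Jara \cite{GoJ}. We use their multiscale scheme.

\begin{corollary}
Let $\tilde\psi(\rho)=\tilde\psi'(\rho)=0$, $2\le p<\infty$ and $k\le\ell\le N$.
Then for all real $h_x$ and $T>0$,
\[
\Big\|I_T^*\Big(\sum_xh_x\tau_x\Psi_\ell\Big)\Big\|_p\le
C(p,\rho,\psi,c_0)\Big(\sqrt{T\ell}+\frac T\ell\Big)\Big(\sum_xh_x^2\Big)^{1/2}.
\]
\end{corollary}

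\begin{proof}
Constants here may depend on $p,\rho,\psi,c_0$, and we assume $\sum h_x^2=1$. Let
$\nabla_x\phi(\eta)=\phi(\eta^{x,x+1})-\phi(\eta)$. Assumption \textbf{A} holds with
$A=-\frac{c_0}2\sum_x\nabla_x$. This operator preserves the space $\mathcal P$ of
polynomials in $\eta$ of degree at most $k$. We use two known facts. The first is
$|g|_p\le C|g|_2$ for $g\in\mathcal P$, by hypercontractivity
\cite[Chapter 10]{OD}. The second is the spectral gap inequality (see \cite{Qu})
\begin{equation}\label{gap}
|\phi-\Pi_m\phi|_2^2\le Cm^2\sum_{x=1}^{m-1}|\nabla_x\phi|_2^2,
\end{equation}
where $\Pi_m$ averages over the permutations of $\eta_1,\dots,\eta_m$.

Let $e_{j,m}$ be the average of $\prod_{x\in S}\xi_x$ over the $j$-element subsets
$S$ of $\{1,\dots,m\}$. By orthogonality, $|e_{j,m}|_2\le Cm^{-j/2}$ for
$j\le k\le m$. Expanding $\psi$ in these products, we find
\[
\psi_m:=\Pi_m\psi=\sum_{j=2}^k\frac{\tilde\psi^{(j)}(\rho)}{j!}e_{j,m},\qquad
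|\psi_m|_2\le\frac Cm .
\]
The bracket in the definition of $\Psi_\ell$ equals
$(1-\ell^{-1})e_{2,\ell}+(1-2\rho)\ell^{-1}e_{1,\ell}$. Therefore
$\Psi_\ell=\psi-\psi_\ell+\zeta$, where $\zeta\in\mathcal P$ is centered, depends on
$\eta_1,\dots,\eta_\ell$, and $|\zeta|_2\le C\ell^{-3/2}$. Its shifts with disjoint
supports are orthogonal, so $|\sum h_x\tau_x\zeta|_p\le C/\ell$. This part
contributes at most $CT/\ell$.

If $\Pi_mg=0$, then (\ref{gap}) and the Cauchy--Schwarz inequality give
\[
\Big|\Big\la\sum_xh_x\tau_xg,\phi\Big\ra\Big|\le Cm^{3/2}|g|_2|A^{1/2}\phi|_2,
\]
since each bond lies in at most $m$ shifts of $\{1,\dots,m\}$. We apply this to
$g=\psi-\psi_k$ with $m=k$, and to $g=\psi_{m_i}-\psi_{m_{i+1}}$ with $m=m_{i+1}$,
where $m_i=\min(2^ik,\ell)$. Summing, we see that
$V=\sum h_x\tau_x(\psi-\psi_\ell)$ satisfies
$|\la V,\phi\ra|\le C\sqrt\ell\,|A^{1/2}\phi|_2$. Since $V\in\mathcal P$, it follows
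that $V=A^{1/2}f$ with $f\in\mathcal P$ and $|f|_p\le C|f|_2\le C\sqrt\ell$. By
Proposition \ref{main1}, $\|I_T^*(V)\|_p\le C\sqrt{T\ell}$.
\end{proof}

\end{document}
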